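\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemm}[theo]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hV}{\widehat V}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\title[CLTs for linear forms with moving targets]
{Central limit theorems for linear forms with arbitrary moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
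We count the integer vectors $k$ at which $r\ge1$ random linear forms in $d\ge2$ variables
fall, modulo $1$, into a convex target $A_k$. We prove a central limit theorem with no
assumption on the positions of the targets and, when $r+d\geq4$, no monotonicity of their
radii. The targets may exceed the critical size, as long as the mass of each scale is
small compared with the square root of the total mass. This threshold is sharp.
\end{abstract}
\maketitle

\section{Introduction}\label{ScIntro}

\subsection{Results.}
Fix $r\ge1$ and $d\ge2$. Let $a$ be an $r\times d$ matrix, uniformly distributed on the torus
$\T^{r\times d}$, and let $|\cdot|$ be the supremum norm. Given targets $A_k\subset\R^r$,
$k\in\Z^d\setminus\{0\}$, we call $k$ a \emph{hit} if $ak\in A_k+\Z^r$, and we put
\[
V_N=\#\{\text{hits } k:\ 0<|k|\le N\},\qquad \hV_N=\E V_N,\qquad \sigma_N^2=\Var V_N .
\]
Hits at non-parallel vectors are pairwise independent. For this reason the almost sure
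behavior of $V_N$ is known for very general targets, see \cite{Sch,Sp,BV}.

The Central Limit Theorem (CLT) has been proved in a much more rigid situation, where the $A_k$
are boxes or balls of the critical volume $c|k|^{-d}$, all placed at one point $x$.
Dolgopyat, Fayad and Vinogradov \cite{DFV} treated $x=0$, random $x$ and almost every $x$.
For $r\ge2$, Bj\"orklund and Gorodnik \cite{BG} allowed weights when $x=0$. Weights with random or
rational $x$ are considered in \cite{AG,Li}. Aggarwal, Das and Ghosh \cite{ADG} recently
covered all non-Liouville $x$ for $r\ge 2$, and asked about the remaining shifts. These papers express $V_N$
as an ergodic sum on a space of lattices. No such expression is available when the targets
move with $k$, or when an arbitrary set of vectors $k$ is left out.

Let $\psi_1,\dots,\psi_r\colon\N\to[0,\frac12)$ be any functions. We say that the targets are
\emph{subordinate} to them if every $A_k$ is a convex, possibly empty, subset of a box
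\[
x_k+\prod_{i=1}^r[-\psi_i(|k|),\psi_i(|k|)],\qquad x_k\in\R^r \text{ arbitrary.}
\]
Write $\omega=\psi_1\cdots\psi_r$ and $\psi_*=\min_i\psi_i$, and set
\[
\Omega(N)=\sum_{q\le N}q^{d-1}\omega(q),\qquad
m(N)=\max_{t\in\Z}\sum_{\substack{q\le N\\ e^t\le q/\psi_*(q)<e^{t+1}}}q^{d-1}\omega(q).
\]
Up to constants, $\Omega(N)$ is the total mass of the boxes, and $m(N)$ is the largest part of it
that lives on a single scale of the variable $a$.

\begin{theo}\label{ThMain}
Suppose that
\begin{equation}\label{Size}
\Omega(N)\to\infty,\qquad m(N)=o\big(\sqrt{\Omega(N)}\big),
\end{equation}
and that one of the following holds:
\begin{itemize}
\item[(i)] $d\ge3$;
\item[(ii)] $d=2$, $r\ge2$ and $\psi_1=\dots=\psi_r$;
\item[(iii)] $d=2$ and $\omega$ is non-increasing.
\end{itemize}
Then for all subordinate targets with $\hV_N\gg\Omega(N)$ we have
$\sigma_N^2\asymp\hV_N$, and
\begin{equation}\label{CLT}
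\frac{V_N-\hV_N}{\sigma_N}\implies\cN(0,1)\qquad\text{as }N\to\infty .
\end{equation}
The targets are allowed to depend on $N$.
\end{theo}

\begin{rema}
If the $\psi_i$ are non-increasing, the $q$ in one scale lie in an interval $[q_1,eq_1]$, so
$m(N)\ll\max_{q\le N}q^d\omega(q)$. Hence \eqref{Size} holds when
$\omega(q)\asymp q^{-d}(\ln q)^\beta$ with $-1\le\beta<1$. The case $\beta=0$ contains, for $d\ge2$, the
fixed shift CLTs quoted above, for any norm on $\R^d$. It also allows moving shifts, any set of vectors $k$ of positive
logarithmic density, and $r=1$.

If $\psi_1=\dots=\psi_r=\psi$ and $\psi(q)^r\ll q^{-d}$, then the $q$ in scale $t$ satisfy
$q^{r+d}\ll e^{tr}$ and $\omega(q)\le q^re^{-tr}$, so $m(N)\ll1$. For such $\psi$ and $r+d\ge4$,
divergence of the Khintchine--Groshev series alone gives \eqref{Size} and the CLT.
\end{rema}

At a fixed irrational shift the normalization is explicit.

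\begin{theo}\label{ThVar}
In Theorem \ref{ThMain}, suppose in addition that $\psi_i(q)\to0$ for each $i$ and that
$x_k=x\notin\mathbb Q^r$ for all $k$. Then $\sigma_N^2\sim\hV_N$.
\end{theo}

So for $d\ge2$ the question of \cite{ADG} has a positive answer. In particular Liouville shifts are
not exceptional, contrary to the remark that closes Section 6 of \cite{DFV}.

For primitive vectors the radii may depend on $k$ itself, and no density is required.

\begin{theo}\label{ThPrim}
Let $B\subset[-1,1]^r$ be convex with non-empty interior. Let $\psi\colon\Z^d\to[0,\frac12)$ vanish
outside the primitive vectors, with $\psi(k)^r\ll|k|^{-d}$ and $\sum_k\psi(k)^r=\infty$. Then \eqref{CLT}
holds for $A_k=x_k+\psi(k)B$, whatever the $x_k$.
\end{theo}

Neither \eqref{Size} nor the special treatment of $(r,d)=(1,2)$ is an artifact of the proof.

\begin{theo}\label{ThSharp}
(a) For all $r\ge1$ and $d\ge2$ there is a non-increasing $\psi=\psi_1=\dots=\psi_r$ with
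$\Omega(N)\to\infty$ and $m(N)=O(\sqrt{\Omega(N)})$ such that \eqref{CLT} fails for
$A_k=\psi(|k|)[\frac12,1]^r$.

(b) For $(r,d)=(1,2)$ there is a $\psi$ with $\Omega(N)\to\infty$ and $m(N)\le1$ such that
\eqref{CLT} fails for $A_k=[-\psi(|k|),\psi(|k|)]$.
\end{theo}

\begin{rema}
We prove nothing for $d=1$, since the argument plays different directions of $k$ against each other.
For $d=1$ and critical targets at a fixed point, see \cite{DFV,BG,ADG} when $r\geq2$ and
\cite{Sam,Fu} when $r=1$.
\end{rema}

\subsection{Plan of the paper.}
Section \ref{ScFinite} states a quantitative CLT for finite families of targets, and
Section \ref{ScRed} deduces Theorems \ref{ThMain} and \ref{ThPrim} from it.
In Section \ref{ScAbs} we use the heat flow to realize the count as the last value of a continuous martingale,
so that only its quadratic variation has to be controlled (see \cite{EMZ} for other CLTs obtained by
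martingale embedding). Section \ref{ScPre} collects estimates on smoothing, and Section \ref{ScProof} contains the main argument.
There we sort pairs of vectors by their angle, as in bilinear restriction theory \cite{TVV}, and we bound
large values by thickening the targets, in the spirit of the high--low method of \cite{GSW}.
Theorems \ref{ThSharp} and \ref{ThVar} are proved in Sections \ref{ScSharp} and \ref{ScVar}.
Homogeneous dynamics is used only for the example in Theorem \ref{ThSharp}(a).

\section{A Central Limit Theorem for finite families}\label{ScFinite}

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean norm of vectors and matrices, and $\|\cdot\|_p$ for the norm of
$L^p(\T^{r\times d})$. The distance between two lines through $0$ in $\R^d$ is the sine of their angle, and a
\emph{cap} is a ball for this distance. A vector belongs to a set of lines if it spans one of them.

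Let $\cK\subset\Z^d\setminus\{0\}$ be finite. For $k\in\cK$ let $A_k$ be a convex set contained in an open unit cube, with
volume $\mu_k>0$ and inradius $\delta_k$. Put
\[
F_k(a)=\one\{ak\in A_k+\Z^r\},\quad V=\sum_{k\in\cK}F_k,\quad \hV=\sum_{k\in\cK}\mu_k,\quad\sigma^2=\Var V .
\]
The \emph{scale} of $k$ is $n_k=\lfloor\ln(\|k\|/\delta_k)\rfloor$. If $k\parallel l$, then $k=pk_0$ and $l=p'k_0$ with $k_0\in\Z^d$
and $p,p'$ coprime. We set
\[
h(k,l)=\max(|p|,|p'|),\qquad
\Gamma(k,l)=\sup_{y,y'}\P\big(ak\in y+A_k+\Z^r,\ al\in y'+A_l+\Z^r\big).
\]
Averaging over $y$ shows that $\Gamma(k,l)\ge\mu_k\mu_l$. For given $k$, at most $2H^2$ vectors $l$ have $h(k,l)\le H$.
Sums over $k\parallel l$ include $k=l$.

If $k\nparallel l$, then $(ak,al)$ is uniform on $\T^{2r}$. So the sums $V^\rho=\sum_{k\in\rho}F_k$ over different lines $\rho$
are pairwise independent. As they are integer valued,
\begin{equation}\label{VarBounds}
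\hV-\sum_{k\parallel l}\mu_k\mu_l\le\sigma^2\le\sum_\rho\E(V^\rho)^2\le\sum_{k\parallel l}\Gamma(k,l).
\end{equation}

\subsection{Result for finite families}
Let $K\geq1$ and $\hV^{-1/2}\le\eps\le1$. We make two assumptions, which do not involve the positions of the targets.
\begin{enumerate}
\item[(H1)] For every $n\in\Z$ and every cap of radius $\theta\le1$, the sum of $\mu_k$ over the $k$ in this cap with $n_k=n$
is at most $\eps\,(1+\theta^{d-1}\hV^{1/2})$.
\item[(H2)] $\sum_{k\parallel l}h(k,l)^{1/4}\,\Gamma(k,l)\le K\hV$.
\end{enumerate}

\begin{theo}\label{ThFinite}
Under (H1) and (H2), $V$ can be coupled with a variable $\zeta$ of law $\cN(0,\sigma^2)$ so that
\[
\E(V-\hV-\zeta)^2\le C\eps^c\,\hV .
\]
Here $c>0$ depends only on $r$, and $C$ only on $r,d,K$.
\end{theo}

\section{Reduction to finite families}\label{ScRed}

\subsection{Parallel vectors.}
Put $w_q=q^{d-1}\omega(q)$. There are $O(g^{d-1})$ parallel pairs with $|k|=q$ and $|l|=q'$, where $g=\gcd(q,q')$.
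For such pairs $q=g|p|$ and $q'=g|p'|$.

\begin{lemm}\label{LmPar}
Suppose that $\Omega(N)\to\infty$ and $m(N)=O(\sqrt{\Omega(N)})$.

(a) The series $\sum_q\omega(q)$ and $\sum_{k\parallel l}h(k,l)^{1/4}\omega(|k|)\omega(|l|)$ converge.

(b) In each of the cases (i)--(iii), subordinate targets satisfy
\[
\sum_{k\parallel l,\ |k|,|l|\le N}h(k,l)^{1/4}\,\Gamma(k,l)\ll\Omega(N),\qquad
\hV_N-O(1)\le\sigma_N^2\ll\Omega(N).
\]
\end{lemm}

\begin{proof}
(a) The $q\le N$ with $q/\psi_*(q)>N^{d+1}$ contribute at most $1$ to $\Omega(N)$. The others occupy $O(\ln N)$ scales.
Thus $\Omega(N)\ll1+\sqrt{\Omega(N)}\ln N$, that is, $\Omega(N)\ll\ln^2N$. Summing over dyadic ranges,
$\sum_q w_q\,q^{-3/4}\,\Omega(q)<\infty$. This implies $\sum\omega(q)<\infty$. Since $h\le\max(q,q')\le qq'/g$, the second series is
\[
\ll\sum_{q,q'}w_qw_{q'}\max(q,q')^{-3/4}\ll\sum_qw_q\,q^{-3/4}\,\Omega(q).
\]

(b) We recall the classical overlap estimate for arcs $I,I'\subset\T$ and coprime $p,p'\ge1$. The set $\{py\in I\}$ consists of $p$ arcs of
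length $|I|/p$, and similarly for $\{p'y\in I'\}$. The differences of their centers run once through a coset of $\frac1{pp'}\Z/\Z$. Hence
the two sets meet in measure $\ll|I||I'|+\min(|I|/p,|I'|/p')$. Apply this to each coordinate of the uniform vector $ak_0$. With
$u_i=(\psi_i(q)\psi_i(q'))^{1/2}$ we get
\[
\Gamma(k,l)\ll\prod_{i=1}^ru_i\big(u_i+|pp'|^{-1/2}\big)
\ll\omega(q)\omega(q')+\big(\omega(q)\omega(q')\big)^{1/2}|pp'|^{-b/2},
\]
where $b=r$ in case (ii) and $b=1$ otherwise. The first term is handled by (a). The second contributes
\[
\ll\sum_{p,p'\ge1}(pp')^{\frac14-\frac{d-1+b}2}\sum_{g\le N/\max(p,p')}(w_{gp}w_{gp'})^{1/2}.
\]
In cases (i) and (ii) we have $d-1+b\ge3$, and the inner sum is at most $\Omega(N)$. In case (iii), monotonicity gives
$p\,w_{gp}\ll\sum_{(g-1)p<q\le gp}w_q$, so the inner sum is $\ll\Omega(N)(pp')^{-1/2}$. In all cases we are left with
$\Omega(N)\sum(pp')^{-5/4}\ll\Omega(N)$. The bounds on $\sigma_N^2$ now follow from \eqref{VarBounds}.
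\end{proof}

\subsection{Proof of Theorems \ref{ThMain} and \ref{ThPrim}.}
In both cases let $q_0=\hV_N^{1/(4d)}$ and $\cK=\{k:q_0<|k|\le N,\ \mu_k>0\}$. Almost surely
$0\le V_N-V\ll\hV_N^{1/4}$. So it suffices to check that $\sigma_N^2\asymp\hV_N$, that (H2) holds with bounded $K$, and that (H1)
holds with $\eps\to0$. Note that a cap of radius $\theta$ contains $O(1+(q\theta)^{d-1})$ vectors with $|k|=q$.

For Theorem \ref{ThMain}, Lemma \ref{LmPar} gives the first two points. A convex set of inradius $\delta$ lies in a slab of width $O(\delta)$, by John's theorem.
Therefore $\delta_k\le\psi_*(|k|)$ and $\mu_k\ll\omega(|k|)\,\delta_k/\psi_*(|k|)$. If $n_k=n$ and $e^t\le|k|/\psi_*(|k|)<e^{t+1}$, it follows that
$t\le n$ and $\mu_k\ll e^{t-n}\omega(|k|)$. Summing over $t$, the sum in (H1) is
\[
\ll\theta^{d-1}m(N)+\sum_{q>q_0}\omega(q)=o\big(\theta^{d-1}\hV^{1/2}\big)+o(1),
\]
uniformly in $n$ and in the cap.

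For Theorem \ref{ThPrim}, only $\pm k$ are parallel to $k$. So (H2) holds with $K=2$, and $\sigma_N^2\asymp\hV_N$ by \eqref{VarBounds}, because $\sum\mu_k^2<\infty$.
If $n_k=n$, then $\mu_k\asymp|k|^re^{-nr}$, and $\mu_k\ll|k|^{-d}$ forces $|k|^{r+d}\ll e^{nr}$. Hence the sum in (H1) is
$\ll\theta^{d-1}+\sum_{q>q_0}q^{-d}$. \qed

\section{An abstract theorem}\label{ScAbs}

\subsection{The statement}
Let $\gamma_s$ be the centered Gaussian density with covariance $s\,\mathrm{Id}$, on $\R^{r\times d}$ or on $\R^r$ according to context.
For a function $F$ on $\T^{r\times d}$ and $t\in\R$ put
\[
P_sF=F*\gamma_s,\qquad s(t)=e^{-2t},\qquad D_tF=\sqrt{2s(t)}\,\nabla P_{s(t)}F .
\]
Let $(\mathcal B_s)_{s\ge0}$ be a standard Brownian motion in $\R^{r\times d}$, independent of $a$. Define
\[
Z_t=a+\mathcal B_{s(t)}\in\T^{r\times d},\qquad \cF_t=\sigma(Z_u:u\le t),\qquad
\cQ(F)=\int_\R\|D_tF(Z_t)\|^2\,dt .
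\]
Each $Z_t$ is uniform, even conditionally on $\mathcal B$. Stationary Brownian motion on the torus is reversible. So $Z$ is itself a time-changed
Brownian motion for the filtration $(\cF_t)$, with transition operator $P_{s(t')-s(t)}$ from time $t'$ to time $t>t'$.

\begin{theo}\label{ThAbs}
Let $F$ be bounded and measurable. Then $\E\cQ(F)=\Var F$, and $F(a)$ can be coupled with a variable $\zeta$ of law $\cN(0,\Var F)$ so that
\[
\E\big(F(a)-\E F-\zeta\big)^2=\E\big|\cQ(F)-\Var F\big| .
\]
If $0\le F\le T$, then also $\E\cQ(F)^2\le2T^2\Var F$.
\end{theo}

\begin{proof}
The process $X_t=P_{s(t)}F(Z_t)=\E(F(a)\mid\cF_t)$ is a bounded continuous martingale, with limits $\E F$ at $-\infty$ and $F(a)$ at $+\infty$. By It\^o's formula
$\langle X\rangle_\infty=\cQ(F)$, which gives the first claim. By the Dambis--Dubins--Schwarz theorem \cite[Ch.~V, \S1]{RY}, on an extension of the probability space,
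$F(a)-\E F=W(\cQ(F))$, where $W$ is a Brownian motion and $\cQ(F)$ is a stopping time of its underlying filtration. Take $\zeta=W(\Var F)$ and use
$\E(W(\tau)-W(\tau'))^2=\E|\tau-\tau'|$ for integrable stopping times. Finally, if $0\le F\le T$, then
$\E(\langle X\rangle_\infty-\langle X\rangle_t\mid\cF_t)\le T^2$, so
\[
\E\langle X\rangle_\infty^2=2\,\E\int\big(\langle X\rangle_\infty-\langle X\rangle_t\big)\,d\langle X\rangle_t\le2T^2\Var F. \qedhere
\]
\end{proof}

\subsection{Integrals along the path}

\begin{lemm}\label{LmPath}
Let $W_t=W_t'+W_t''$ be a measurable family of functions on the torus, with $\int\|W_t\|_1dt<\infty$, and let $J>0$. Then
\[
\E\Big|\int W_t(Z_t)\,dt\Big|\le\int\big\|P_{s(t-J)-s(t)}W_t\big\|_1dt+2\int\|W''_t\|_1dt+\Big(2J\int\|W_t'\|_2^2\,dt\Big)^{1/2}.
\]
\end{lemm}

\begin{proof}
Write $W_t(Z_t)=\E(W_t(Z_t)\mid\cF_{t-J})+Y_t'+Y_t''$, where $Y'_t=W'_t(Z_t)-\E(W'_t(Z_t)\mid\cF_{t-J})$ and $Y''_t$ is defined in the same way.
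The conditional expectation and $Y''_t$ give the first two terms. For the last one, note that $\E Y'_tY'_u=0$ when $|t-u|\ge J$.
\end{proof}

\section{Preliminaries on smoothing}\label{ScPre}

From now until the end of Section \ref{ScProof} we are in the setting of Theorem \ref{ThFinite}. Implied constants depend only on $r,d,K$.

\subsection{The heat kernel}
If $F(a)=f(ak)$, then
\begin{equation}\label{HeatRay}
P_sF(a)=(f*\gamma_{s\|k\|^2})(ak).
\end{equation}
Since $\sqrt s\,\|\nabla\gamma_s\|\ll\gamma_{2s}$, we have the pointwise bound
\begin{equation}\label{Grad}
\|D_tF(a)\|\ll P_{2s(t)}F(a)\qquad\text{for }F\ge0 .
\end{equation}

\begin{lemm}\label{LmGap}
If $F\in L^1$ and $\widehat F(\xi)=0$ for $\|\xi\|\le\varrho$, then $\|P_sF\|_1\ll(\varrho\sqrt s)^{-1}\|F\|_1$.
\end{lemm}

\begin{proof}
Fix a Schwartz function $\phi$ of integral $1$ whose Fourier transform is supported in the unit ball, and let $\phi_\varrho(y)=\varrho^{rd}\phi(\varrho y)$. Then
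$F*\phi_\varrho=0$, so $P_sF=F*(\gamma_s-\gamma_s*\phi_\varrho)$. The $L^1$ norm of this kernel is at most
$\int\|\nabla\gamma_s\|\cdot\int\|y\|\,|\phi_\varrho(y)|\,dy\ll(\varrho\sqrt s)^{-1}$.
\end{proof}

\subsection{Convex targets}
This is the only place in the proof of Theorem \ref{ThFinite} where convexity is used.

\begin{lemm}\label{LmConvex}
For $k\in\cK$ and $t\in\R$,
\[
\|P_{s(t)}F_k-\mu_k\|_2^2\ll\mu_ke^{t-n_k},\qquad\|D_tF_k\|_2^2\ll\mu_ke^{-|t-n_k|}.
\]
\end{lemm}

\begin{proof}
Drop the index $k$ from $A,\mu,\delta,n,F$, and let $f$ be the indicator of $A+\Z^r$. Put $s=s(t)$ and $v=s\|k\|^2$, so that $\sqrt v\asymp\delta e^{n-t}$.

The set $A$ has bounded diameter and lies in a slab of width $O(\delta)$. For $v\le1$ this gives $f*\gamma_v\ll\delta/\sqrt v$, and so $\int(f*\gamma_v)^2\ll\mu\delta/\sqrt v$.
For $v\ge1$, Fourier expansion gives $\int(f*\gamma_v-\mu)^2\ll\mu^2e^{-v}\ll\mu\delta/\sqrt v$. By \eqref{HeatRay} the first bound follows.

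The $\|y\|$-neighborhood of $A$ lies in a homothetic copy of $A$ with ratio $1+\|y\|/\delta$. Hence $\int|f(\cdot+y)-f|\ll\mu\|y\|/\delta$, and
$\|F-P_sF\|_1\ll\mu\sqrt v/\delta\ll\mu e^{n-t}$. Comparing Fourier multipliers, we see that
\[
\|D_tF\|_2^2\ll\E\big(F\,(F-P_sF)\big)\qquad\text{and}\qquad\|D_tF\|_2^2\ll\|P_{s/2}F-\mu\|_2^2 .
\]
These two estimates give the second bound.
\end{proof}

\subsection{Summation over parallel vectors}

\begin{lemm}\label{LmSum}
Let $0<\lambda\le1$. For $k\in\cK$ let $T_k$ be the convolution with a scalar or vector measure of total variation $O(1)$, and suppose that
$f_k=T_k(F_k-\mu_k)$ satisfies $\|f_k\|_2^2\ll\lambda\mu_k$. Then
\[
\sum_{k,l\in\cK}\big|\E\langle f_k,f_l\rangle\big|\ll\lambda^{1/9}\hV .
\]
\end{lemm}

\begin{proof}
Each $f_k$ is a function of $ak$ with mean zero, so only parallel pairs contribute. Those with $h(k,l)\le H$ contribute $O(H^2\lambda\hV)$, by the Cauchy--Schwarz inequality.
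For the others we use $|\E\langle f_k,f_l\rangle|\ll\Gamma(k,l)+\mu_k\mu_l\le2\Gamma(k,l)$, and (H2) bounds their contribution by $O(H^{-1/4}\hV)$. Take $H=\lambda^{-4/9}$.
\end{proof}

\section{Proof of the CLT for finite families}\label{ScProof}

By Theorem \ref{ThAbs}, we have to show that
\begin{equation}\label{Goal}
\E|\cQ(V)-\sigma^2|\ll\eps^c\,\hV .
\end{equation}
Since $\sigma^2\le K\hV$, we may assume that $\eps$ is small. If $F$ is a sum of some of the $F_k$ and $\Sigma$ is a set of lines,
let $F^\Sigma$ be the part of the sum with $k\in\Sigma$. Then
\[
\cQ(V)=\sum_\rho\cQ(V^\rho)+\int\mathcal C_t(V)(Z_t)\,dt,\qquad
\mathcal C_t(F)=\sum_{\rho\ne\rho'}\langle D_tF^\rho,D_tF^{\rho'}\rangle .
\]

\subsection{Terms on one line.}
Let $T=\hV^{1/4}$ and split $V^\rho=\varphi_\rho+\varphi_\rho^+$, where $\varphi_\rho=V^\rho\one\{V^\rho\le T\}$. If $V^\rho>T$, then at least half of the ordered pairs of hits on $\rho$
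have $h(k,l)>\sqrt T/2$. So (H2) gives
\[
\sum_\rho\E(\varphi^+_\rho)^2\ll T^{-1/8}\hV .
\]
Now $\cQ^{1/2}$ is a seminorm, $\E\cQ=\Var$, and $\sum_\rho\E(V^\rho)^2\le K\hV$. By the Cauchy--Schwarz inequality,
\[
\sum_\rho\E\big|\cQ(V^\rho)-\cQ(\varphi_\rho)\big|\ll T^{-1/16}\hV .
\]
In particular $\sum_\rho\Var\varphi_\rho=\sigma^2+O(T^{-1/16}\hV)$.

Conditionally on $\mathcal B$, the variable $\cQ(\varphi_\rho)$ is a function of $ak_\rho$, where $k_\rho$ is a primitive vector on $\rho$, and its mean is $\Var\varphi_\rho$.
The variables $\cQ(\varphi_\rho)$ are therefore uncorrelated. By the last part of Theorem \ref{ThAbs}, their sum has variance $O(T^2\hV)$. Altogether,
\begin{equation}\label{Diag}
\E\Big|\sum_\rho\cQ(V^\rho)-\sigma^2\Big|\ll T^{-1/16}\hV+T\hV^{1/2}\ll\eps^{1/32}\hV .
\end{equation}

\subsection{Localization in scale.}
Put
\[
I=\Big\lceil\frac{\ln(1/\eps)}{8r}\Big\rceil,\qquad V_{(n)}=\sum_{n_k=n}F_k,\qquad U_t=\sum_{|i|\le I}V_{(\lfloor t\rfloor-i)} .
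\]
Fix $i\in\Z$, $u\in[0,1)$ and $R\ge e^I$, and write $t_k=n_k+i+u$. By Lemma \ref{LmConvex}, we can apply Lemma \ref{LmSum} in three ways:
\begin{itemize}
\item with $T_k=D_{t_k}$ and $\lambda=e^{-|i|}$;
\item with $T_k=\mathrm{Id}$ and $\lambda=1$;
\item if $|i|\le I$, with $T_k=P_{2R^2s(t_k)}$ and $\lambda=e^I/R$.
\end{itemize}
Keep the pairs with $n_k=n_l$, integrate over $u$, and sum over $i$ by Minkowski's inequality. This gives
\begin{align}
\int\|D_t(V-U_t)\|_2^2\,dt&\ll e^{-I/9}\hV,\label{Lag}\\
\int\Var U_t\,dt&\ll I^2\hV,\label{VarU}\\
\int\Var\big(P_{2R^2s(t)}U_t\big)\,dt&\ll I^2(e^I/R)^{1/9}\hV .\label{VarLow}
\end{align}
We have $\mathcal C_t(F)=\|D_tF\|^2-\sum_\rho\|D_tF^\rho\|^2$, and $\sum_\rho\|D_tF^\rho\|_2^2=\|D_tF\|_2^2$ by pairwise independence. Also $\int\|D_tV\|_2^2\,dt=\sigma^2$. So \eqref{Lag} implies
\begin{equation}\label{Replace}
\int\|\mathcal C_t(V)-\mathcal C_t(U_t)\|_1\,dt\ll e^{-I/18}\hV .
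\end{equation}

\subsection{Decomposition by angle.}
Let $\theta_j=2^{-j}$, and let $j_0$ be the largest $j$ with $\theta_j^{d-1}\hV^{1/2}\ge1$. Subdividing dyadically the faces of a cube, we obtain nested partitions of the set of lines in $\R^d$.
The partition of level $j\geq0$ has $O(\theta_j^{1-d})$ cells of diameter $O(\theta_j)$, and each cap of radius $\theta_j$ meets $O(1)$ of them.

Call two cells of level $j$ \emph{close} if their distance is at most $\theta_j$. All cells of level $0$ are close, and close cells have close parents.
Write $\Sigma\sim\Sigma'$ if $\Sigma$ and $\Sigma'$ are not close but their parents are. A cell is close or related to $O(1)$ cells. Two distinct lines lie either in close cells of level $j_0$, or in
related cells of exactly one level $j\in[1,j_0]$. Hence
\[
\mathcal C_t(U_t)=W_{*,t}+\sum_{j=1}^{j_0}W_{j,t},\qquad
W_{j,t}=\sum_{\Sigma\sim\Sigma'\text{ of level }j}\langle D_tU_t^\Sigma,D_tU_t^{\Sigma'}\rangle ,
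\]
where $W_{*,t}$ collects the pairs $\rho\ne\rho'$ in close cells of level $j_0$. By (H1), every cell of level $j\le j_0$ satisfies
\begin{equation}\label{Cell}
\E U_t^\Sigma\le\nu_j:=C_0I\eps\,\theta_j^{d-1}\hV^{1/2}.
\end{equation}

By \eqref{Grad} and independence, $\E\big(\|D_tU_t^\rho\|\,\|D_tU_t^{\rho'}\|\big)\ll\E U_t^\rho\,\E U_t^{\rho'}$ for $\rho\ne\rho'$. Since $\nu_{j_0}\ll I\eps$, we conclude that
\begin{equation}\label{Near}
\int\|W_{*,t}\|_1\,dt\ll\nu_{j_0}\int\E U_t\,dt\ll I^2\eps\hV .
\end{equation}

\subsection{Separated cells.}
Fix $1\le j\le j_0$. We abbreviate
\[
\theta=\theta_j,\quad W_t=W_{j,t},\quad s=s(t),\quad G^\Sigma=D_tU_t^\Sigma,\quad R=(\eps\theta)^{-1/(4r)} .
\]
As $\eps$ is small, $R\ge e^I\geq 2$. Also $e^I/R\ll(\eps\theta)^{1/(8r)}$. Define $J$ by $s(t-J)-s(t)=sR^4\theta^{-2}$, so that $J\ll\ln(1/(\eps\theta))$.
We will use that $\|G^\Sigma\|_2^2\ll\Var U_t^\Sigma$ and $\sum_\Sigma\Var U_t^\Sigma=\Var U_t$. The three terms in Lemma \ref{LmPath} are estimated in turn.

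\subsubsection{Low frequencies.}
The frequencies of $G^\Sigma$ are matrices $\chi k^{\top}$ with $\chi\in\Z^r$ and $k\in\Sigma$. Split $G^\Sigma=G^\Sigma_{\rm lo}+G^\Sigma_{\rm hi}$ according to whether
the frequency has norm at most $e^t/R$ or not. The multiplier of $D_t$ at $\xi$ is $O(e^{-t}\|\xi\|)$, so
$\|G^\Sigma_{\rm lo}\|_2^2\ll R^{-2}\Var U_t^\Sigma$.

Let $\Sigma\sim\Sigma'$, $k\in\Sigma$ and $l\in\Sigma'$. Projecting the rows onto $l^\perp$ shows that
\[
\|\chi k^\top+\chi'l^\top\|\ge\theta\,\|\chi k^\top\| .
\]
So $\langle G^\Sigma_{\rm hi},G^{\Sigma'}\rangle$ has no frequency of norm at most $\theta e^t/R$. By Lemma \ref{LmGap}, the operator $P_{sR^4\theta^{-2}}$ multiplies its $L^1$ norm by $O(R^{-1})$.
Using the Cauchy--Schwarz inequality for both parts, and then \eqref{VarU}, we obtain
\begin{equation}\label{Step1}
\int\big\|P_{s(t-J)-s(t)}W_t\big\|_1\,dt\ll R^{-1}\int\Var U_t\,dt\ll R^{-1}I^2\hV .
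\end{equation}

\subsubsection{Large values.}
Put $u^\Sigma=P_{2s}U_t^\Sigma$ and $\bar u^\Sigma=P_{2R^2s}U_t^\Sigma$. By \eqref{Grad}, $\|G^\Sigma\|\ll u^\Sigma$.

Fix $\Sigma\sim\Sigma'$. Let $L$ be the linear map of $\R^d$ that fixes pointwise one line of $\Sigma$ and multiplies the orthogonal complement of that line by $\theta^{-1}$.
For $k\in\Sigma$ and $l\in\Sigma'$ we have
\[
\|Lk\|\ll\|k\|,\qquad\|Ll\|\ll\|l\|,\qquad\|Lk\wedge Ll\|\ge\theta^{-1}\|k\wedge l\|\ge\|k\|\,\|l\| .
\]
Let $b=R\sqrt s\,b_0L$, where the rows of the random matrix $b_0$ are independent and uniform in the unit ball of $\R^d$. By the last display, the pair
\[
\Big(\frac{bk}{R\sqrt s\,\|k\|},\ \frac{bl}{R\sqrt s\,\|l\|}\Big)\in\R^{2r}
\]
is bounded and has a bounded density. For $R\ge2$ and fixed $C$, Gaussian densities on $\R^r$ satisfy
\[
\sup_{\|z\|\le C\sqrt v}\gamma_{v/R^2}(y+z)\ll R^r\gamma_v(y),\qquad
v^{-r/2}\int_{\|z\|\le C\sqrt v}\gamma_{v/R^2}(y+z)\,dz\ll\gamma_v(y).
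\]
Apply these with $v=2R^2s\|k\|^2$ and $v=2R^2s\|l\|^2$, use \eqref{HeatRay}, and sum over $k$ and $l$. All terms are non-negative, so for every $a$
\begin{gather}
\sup_b u^\Sigma(a+b)\le C_1R^r\bar u^\Sigma(a),\qquad \sup_b u^{\Sigma'}(a+b)\le C_1R^r\bar u^{\Sigma'}(a),\label{Sup}\\
\E_b\big(u^\Sigma(a+b)\,u^{\Sigma'}(a+b)\big)\ll\bar u^\Sigma(a)\,\bar u^{\Sigma'}(a).\label{Avg}
\end{gather}

Now let $T_j=2C_1R^r\nu_j$, and define
\[
W_t''=\sum_{\Sigma\sim\Sigma'}\langle G^\Sigma,G^{\Sigma'}\rangle\,\one\{\max(u^\Sigma,u^{\Sigma'})>T_j\},\qquad W'_t=W_t-W''_t .
\]
The law of $a$ is translation invariant, so we may replace $a$ by $a+b$ and average over $b$. Then \eqref{Sup} and \eqref{Avg} give
\begin{align*}
\E\big(u^\Sigma u^{\Sigma'}\one\{\max(u^\Sigma,u^{\Sigma'})>T_j\}\big)
&\ll\E\big(\bar u^\Sigma\bar u^{\Sigma'}\one\{\max(\bar u^\Sigma,\bar u^{\Sigma'})>2\nu_j\}\big)\\
&\ll\Var\bar u^\Sigma+\Var\bar u^{\Sigma'} .
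\end{align*}
In the last step we used \eqref{Cell}: if $\bar u^\Sigma>2\nu_j$, then $\bar u^\Sigma\le2(\bar u^\Sigma-\E\bar u^\Sigma)$. Summing over the cells and using \eqref{VarLow},
\begin{equation}\label{Step2}
\int\|W_t''\|_1\,dt\ll\int\Var\big(P_{2R^2s}U_t\big)\,dt\ll I^2(\eps\theta)^{1/(72r)}\hV .
\end{equation}

\subsubsection{Bounded values.}
The function $W'_t$ is a sum of $O(\theta^{1-d})$ terms. The term of index $(\Sigma,\Sigma')$ is $O(T_j^2)$ pointwise, and its $L^1$ norm is $O(\Var U_t^\Sigma+\Var U_t^{\Sigma'})$.
Hence $\|W_t'\|_2^2\ll\theta^{1-d}T_j^2\Var U_t$. By \eqref{VarU} and the definitions of $T_j$, $\nu_j$ and $R$,
\begin{equation}\label{Step3}
\int\|W'_t\|_2^2\,dt\ll I^4R^{2r}\eps^2\theta^{d-1}\hV^2\le I^4\eps^{3/2}\theta^{1/2}\hV^2 .
\end{equation}
Here we used $d\ge2$.

\subsection{End of the proof.}
Lemma \ref{LmPath} together with \eqref{Step1}, \eqref{Step2} and \eqref{Step3} yields
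\[
\E\Big|\int W_{j,t}(Z_t)\,dt\Big|\ll I^2(\eps\theta_j)^{1/(72r)}\hV .
\]
This is summable in $j$. Adding \eqref{Diag}, \eqref{Replace} and \eqref{Near}, and recalling that $I\ll\ln(1/\eps)$, we obtain \eqref{Goal} with $c=1/(144r)$.
Theorem \ref{ThFinite} is proved. \qed

\section{Sharpness of the hypotheses}\label{ScSharp}

\subsection{Proof of Theorem \ref{ThSharp}(a).}
We use two known facts about a Haar random unimodular lattice $\Lambda$ in $\R^{d+r}$, where $d+r\ge3$.
\begin{itemize}
\item For a bounded Borel set $E\not\ni0$, the variable $\#(\Lambda\cap E)$ has mean $\Vol E$ and variance $O(\Vol E)$ \cite{Ro}.
\item If $a$ has any absolutely continuous law, then the lattice
\[
\Lambda_Q(a)=\{(k/Q,\ Q^{d/r}(ak+z)):k\in\Z^d,\ z\in\Z^r\}
\]
converges in distribution to $\Lambda$ as $Q\to\infty$ \cite{KM}.
\end{itemize}

For a rapidly increasing sequence $0=Q_0<Q_1<\cdots$, let $\psi(q)=(n/Q_n^d)^{1/r}$ when $Q_{n-1}<q\le Q_n$. Then $\psi$ is non-increasing, $\Omega(Q_n)\asymp n^2$ and $m(Q_n)\ll n$.
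So $m(N)=O(\sqrt{\Omega(N)})$, and $\sigma_{Q_n}\asymp n$ by Lemma \ref{LmPar}.

Let $X_n=V_{Q_n}-V_{Q_{n-1}}$ and $E_n=[-1,1]^d\times n^{1/r}[\frac12,1]^r$. Let $Y_1,Y_2,\dots$ be independent of each other and of $a$, with $Y_n$ distributed as $\#(\Lambda\cap E_n)$.
With $Q_1,\dots,Q_{n-1}$ fixed and $Q_n\to\infty$, we have $X_n=\#(\Lambda_{Q_n}(a)\cap E_n)$ with probability tending to $1$. Condition on each of the finitely many values of $(X_1,\dots,X_{n-1})$.
The second fact lets us choose $Q_n$ so that the laws of $(X_1,\dots,X_n)$ and $(X_1,\dots,X_{n-1},Y_n)$ are $2^{-n}$-close in total variation. We may also require $|\E X_n-\E Y_n|\le2^{-n}$.
Then the laws of $(X_i)_{\ln n<i\le n}$ and $(Y_i)_{\ln n<i\le n}$ are $o(1)$-close, while the earlier terms have total mean $O(\ln^2n)$. So \eqref{CLT} would imply
\[
\sigma_{Q_n}^{-1}\sum_{i\le n}(Y_i-\E Y_i)\implies\cN(0,1).
\]
The summands are independent, and uniformly negligible since $\Var Y_i\ll n$. The Feller--L\'evy criterion \cite[Theorem 5.15]{Ka} then forces
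\begin{equation}\label{Feller}
\sum_{i\le n}\P(|Y_i-\E Y_i|>\kappa n)\to0\qquad\text{for every }\kappa>0 .
\end{equation}

Consider $E_i^*=[-\frac1{8d},\frac1{8d}]^d\times i^{-1/r}[\frac1{2r},\frac3{4r}]^r$. The scalar product of a point of $E_i^*$ and a point of $E_i$ lies in $(0,1)$.
So $\Lambda$ misses $E_i$ whenever its dual lattice meets $E_i^*$. The dual lattice is again Haar distributed, and $\Vol E_i^*\asymp1/i$. By the first fact and the second moment method,
$\P(Y_i=0)\gg1/i$. Since $\E Y_i\asymp i$, the terms with $n/2\le i\le n$ contradict \eqref{Feller}. \qed

\subsection{Proof of Theorem \ref{ThSharp}(b).}
We use sets with a large sum of greatest common divisors, as in \cite{Ga}. Let $H_n=e^{n^3}$, and let $S_n$ be the set of integers $Q_n\prod_{\ell\le H_n}\ell^{\alpha_\ell}$, where $\ell$ runs over primes and
$0\le\alpha_\ell\le B_n$. Take $B_n$ so large that, for all $1\le p,p'\le H_n$, at least half of the $g\in S_n$ have $gp,gp'\in S_n$. Put $\psi(q)=1/(q\,\#S_n)$ on $S_n$, and $\psi=0$ off these sets.
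If $Q_n$ grows fast enough, the sets $S_n$ occupy disjoint ranges and disjoint scales. Then $m(N)\le1$, and $\Omega(N)=n$ at $N=\max S_n$.

Let $p,p'\le H_n$ be coprime, let $gp,gp'\in S_n$, and let $k_0$ be one of the $8g$ vectors of norm $g$. Both $pk_0$ and $p'k_0$ are hits when $ak_0$ is within
$(g\,\#S_n\max(p,p')^2)^{-1}$ of an integer. By Lemma \ref{LmPar}(a), for $N=\max S_n$,
\[
\sigma_N^2+O(1)=\sum_{k\parallel l}\E F_kF_l\gg\sum_{\substack{p,p'\le H_n\\ \gcd(p,p')=1}}\frac1{\max(p,p')^2}\gg n^3 .
\]
On the other hand $\E|V_N-\hV_N|\le2\hV_N\ll n$. So $(V_N-\hV_N)/\sigma_N\to0$ in probability along these $N$. \qed

\section{Variances}\label{ScVar}

We prove Theorem \ref{ThVar}. By pairwise independence and Lemma \ref{LmPar}(a),
\[
\sigma_N^2=\hV_N+\sum_{k\parallel l,\ k\ne l}\P(k\text{ and }l\text{ are hits})+O(1),
\]
where $|k|,|l|\le N$. Fix $H$. By Lemma \ref{LmPar}(b), the pairs with $h(k,l)>H$ contribute $O(H^{-1/4}\Omega(N))$.

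Suppose that $k=pk_0$ and $l=p'k_0$ are distinct hits with $|p|,|p'|\le H$. Since $p'ak-p\,al=0$, the point $(p'-p)x$ lies within
$H\max_i(\psi_i(|k|)+\psi_i(|l|))$ of $\Z^r$. But $(p'-p)x\notin\Z^r$, and $\psi_i\to0$. So this can happen for only finitely many pairs $(k,l)$. Thus
\[
\sigma_N^2=\hV_N+O_H(1)+O(H^{-1/4}\hV_N).
\]
Letting $N\to\infty$ and then $H\to\infty$ gives $\sigma_N^2\sim\hV_N$. \qed

\end{document}
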